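\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Alp}{\mathcal{A}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Aa}{\mathrm{Area}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\homg}{\hat{\omega}}
\newcommand{\strate}{\Omega^d\mathcal{M}_{g,n}(\kappa)}
\newcommand{\istrate}{\Omega^d_1\mathcal{M}_{g,n}(\kappa)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Finite volume of moduli spaces of $d$-differentials]{A short proof that moduli spaces of $d$-differentials have finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
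By a theorem of Nguyen, every stratum of $d$-differentials of finite area has a canonical parallel volume form, and the projectivized stratum has finite volume. We give a short proof, with no analysis of cylinders and no compactification. If period coordinates are chosen among the Delaunay edges in order of length, then each coordinate is confined to a plane region of area at most $4$ determined by the preceding ones. The reason is that a Voronoi cell cannot have more area than the surface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moduli space of $d$-differentials}
Fix integers $d\geq 1$, $g\geq 0$ and $\kappa=(k_1,\dots,k_n)$, with $k_i>-d$, $\sum k_i=d(2g-2)$ and $2g-2+n>0$. Consider the pairs $(X,q)$ made of a compact Riemann surface $X$ of genus $g$, with a set $Z=\{x_1,\dots,x_n\}$ of numbered marked points, and a meromorphic section $q$ of $K_X^{\otimes d}$ with divisor $\sum k_ix_i$. We write $\strate$ for any connected component of their moduli space, and $\Pb\strate$ for its quotient by $\C^*$. Period coordinates make $\strate$ an affine complex orbifold.

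Each $(X,q)$ has a canonical cover $\hX$ of degree $d$, on which $q$ becomes the $d$-th power of a holomorphic $1$-form $\homg$. Let $\istrate$ be the locus where $\Aa(\hX,\homg)\leq 1$. A volume form $d\vol$ on $\strate$ induces a measure $d\vol_1$ on $\Pb\strate$: restrict it to $\istrate$ and push it forward. We give a new proof of the following result.

\begin{Theorem}[Nguyen \cite{Ng22}]\label{thm:main}
For every $d\geq 1$ there is a canonical volume form $d\vol$ on $\strate$ that is parallel for the affine structure. The induced measure $d\vol_1$ is a volume form on $\Pb\strate$ of finite total mass.
\end{Theorem}

\begin{Remark}\hfill
\begin{itemize}
\item[(i)] Finiteness goes back to Masur \cite{Ma82} and Veech \cite{Ve82} for Abelian and quadratic differentials, and to Veech \cite{Ve93} and Thurston \cite{Th98} in genus $0$. Another proof for translation surfaces and for genus $0$ is in \cite{Ng10}.

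\item[(ii)] The proof in \cite{Ng22} follows Masur and Smillie \cite{MS91}. It starts from their theorem that a long Delaunay edge crosses a cylinder. It then studies how long cylinders meet the edges, one another and their images under the deck group, and builds coordinates adapted to the resulting cycles in the dual graph. We keep from these two papers the plan of applying Fubini's theorem in finitely many Delaunay charts. All the steps just listed, including the theorem of Masur and Smillie, are replaced by Proposition~\ref{prop:key}.

\item[(iii)] Dozier \cite[Th.~1.5]{Do23} obtained a second proof of finiteness from a more general estimate, which relies on the multi-scale compactification. That compactification is also used in \cite{CMZ24} to control the curvature of the area metric, whose top power is proportional to $d\vol_1$ when no $k_i$ is divisible by $d$.

\item[(iv)] The construction of $d\vol$ is not new. We use the description by an exact sequence given in \cite[Sect.~5]{Ng22}, where it is credited to a referee, and arrange it so that all $d$ and all components are treated at once.
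\end{itemize}
\end{Remark}

\subsection{Outline}
The usual way to bound the shortest saddle connection is to grow discs around the singularities: they must collide before their area exceeds that of the surface. Our observation is that this argument can be continued after the first collision, and then controls every coordinate.

Go through the Delaunay edges of $\hX$ in order of length, and keep those whose periods are linearly independent of the earlier ones as functions on the stratum. This imitates Minkowski's successive minima. A kept edge $e$ is not the sum of two shorter edges. It follows that its midpoint lies in the Voronoi cell of its initial point. Up to radius $|e|/2$, this cell is cut out by the edges shorter than $e$, whose periods are already known. So the midpoint lies in a known polygon, and the part of that polygon closer to the origin than the midpoint has area at most $1$. These two conditions confine the midpoint to a known set of area at most $1$, and Fubini's theorem applies.

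\subsection*{Organization}
Section~\ref{sec:coord} recalls period coordinates and Section~\ref{sec:vol} constructs the volume form. The geometric estimate is proved in Section~\ref{sec:Delaunay} and finiteness in Section~\ref{sec:finite}. We quote only two results: the existence of period coordinates (Theorem~\ref{th:period}), which is needed to state Theorem~\ref{thm:main}, and the existence of the Delaunay decomposition (Theorem~\ref{th:Delaunay}).

\subsection*{Notation and convention}
We put $N=\dim_\C\strate$ and fix a primitive $d$-th root of unity $\zeta$. Cohomology has complex coefficients. For $x,y\in\C$ we write $\langle x,y\rangle=\mathrm{Re}(x\bar y)$. A \emph{quadrant} is one of the four closed sectors of $\C$ bounded by the coordinate axes.

\section{Period coordinates and triangulations}\label{sec:coord}

\subsection{Period mappings}
Let $(X,q)\in\strate$. The local $d$-th roots of $q$ form a $d$-sheeted covering of $X\setminus Z$. Its completion is the canonical cover $\hX\to X$. The tautological root $\homg$ is holomorphic on $\hX$ because $k_i>-d$, and there is a unique deck transformation $\tau$ with $\tau^*\homg=\zeta\homg$. We allow $\hX$ to be disconnected. The preimage $\hZ$ of $Z$ meets each of its components. A subscript $\zeta$ denotes the $\zeta$-eigenspace of $\tau^*$, and we set
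$$
V=H^1(\hX,\hZ)_\zeta .
$$
For $(X',q')$ near $(X,q)$, the triple $(\hX',\hZ',\tau')$ is identified topologically with $(\hX,\hZ,\tau)$.

\begin{Theorem}[{\cite{Ve93}, \cite[Cor.~2.3]{BCGGM}}]\label{th:period}
The map $(X',q')\mapsto[\homg']\in V$ is a holomorphic orbifold chart of $\strate$ near $(X,q)$.
\end{Theorem}

This is stated in \cite{BCGGM} for primitive $q$, that is, for connected $\hX$. In general $q$ is a power of a primitive differential $q_1$, and $\tau$ permutes the components of $\hX$ cyclically. Restriction to one component identifies $V$ with the period space of $q_1$, so the map above is the period chart at $q_1$.

These charts define the affine structure. Their transition maps are induced by orientation preserving homeomorphisms between the pairs $(\hX,\hZ)$ that commute with $\tau$.

\subsection{Invariant triangulations}\label{sec:types}
A geodesic triangulation of $(X,q)$ with vertex set $Z$ has $2(2g-2+n)$ triangles. Consider its preimage in $\hX$ as an oriented combinatorial surface, together with the action of $\tau$ and the numbering of $Z$. We call the isomorphism class of this object the \emph{type} of the triangulation. The number of triangles is fixed, so the set $\Alp$ of types occurring in $\strate$ is finite.

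Fix a model for each $o\in\Alp$, and let $V_o$ be the corresponding eigenspace $V$. It consists of the complex functions $z$ on directed edges that change sign under reversal, sum to zero around each triangle, and satisfy $z(\tau e)=\zeta z(e)$. We regard a directed edge $e$ as the linear form $z\mapsto z(e)$. These forms span $V_o^*$.

Suppose that $z\in V_o$ makes all the triangles non-degenerate and positively oriented. Gluing them gives a translation surface on which $\tau$ multiplies the $1$-form by $\zeta$, and this surface is the canonical cover of a $d$-differential $\Psi_o(z)$. It depends continuously on $z$, its cone angles are locally constant, and its period class is $z$. Hence the set $U_o$ of such $z$ with $\Psi_o(z)\in\strate$ is open, and
$$
\Psi_o:U_o\to\strate
$$
is locally the inverse of a period chart.

\section{Volume form}\label{sec:vol}

We use two facts of linear algebra. First, a non-degenerate Hermitian form $h$ on a complex vector space defines a volume form
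$$
\bigl|\det h(b_i,b_j)\bigr|\;\bigwedge_j\frac{\imath}{2}\,dw_j\wedge d\bar w_j ,
$$
where the $w_j$ are the coordinates in a basis $(b_j)$. It does not depend on the basis. Second, in a short exact sequence, volume forms on two of the terms determine one on the third.

\begin{Proposition}\label{prop:form}
The space $V$ has a canonical volume form, which is preserved by the transition maps and does not depend on $\zeta$.
\end{Proposition}

\begin{proof}
Since $\tau$ has finite order, the cohomology sequence of the pair $(\hX,\hZ)$ stays exact on eigenspaces:
\begin{equation}\label{eq:seq}
0\to H^0(\hX)_\zeta\to H^0(\hZ)_\zeta\to V\to H^1(\hX)_\zeta\to 0 .
\end{equation}
Give $H^0(\hX)$ and $H^0(\hZ)$ the Hermitian form $\frac1d\sum_c f_1(c)\overline{f_2(c)}$, where $c$ runs over the connected components. Give $H^1(\hX)$ the Hermitian form $\frac{\imath}{2}\int_{\hX}\alpha\wedge\bar\beta$. All three forms are non-degenerate and $\tau$-invariant. Distinct eigenspaces of $\tau^*$ are therefore orthogonal, and the forms remain non-degenerate on the $\zeta$-eigenspaces. This gives volume forms on the three terms of \eqref{eq:seq} other than $V$, hence on $H^0(\hZ)_\zeta/H^0(\hX)_\zeta$, and hence on $V$.

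An orientation preserving homeomorphism of pairs that commutes with $\tau$ respects \eqref{eq:seq} and the three Hermitian forms, so it respects the volume form. Replacing $\zeta$ by another primitive root $\zeta^j$ replaces $\tau$ by $\tau^j$, and changes none of the spaces or forms.
\end{proof}

We obtain a volume form $d\vol$ on $\strate$ that is constant in period charts, that is, parallel. On primitive components it is the form of \cite{Ng22}, taken with positive sign.

To see that $d\vol_1$ is a volume form, choose linear coordinates on $V$ in which $d\vol$ is Lebesgue measure, and let $A$ be the area, a Hermitian form on $V$. Write a vector as $t\cdot(1,u)$, with $t\in\C^*$ and $u\in\C^{N-1}$. The values $t$ and $\zeta t$ give the same $d$-differential. So in the chart $u$ the measure $d\vol_1$ has the smooth positive density
$$
\frac1d\int_{|t|^2A(1,u)\leq 1}|t|^{2N-2}\,\frac{\imath}{2}\,dt\wedge d\bar t=\frac{\pi}{dN}\,A(1,u)^{-N}.
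$$

\section{Delaunay triangulation}\label{sec:Delaunay}

\subsection{Empty discs}
Let $Y$ be a closed flat surface, and let $\Sigma$ be a finite set that contains the cone points and meets every component. An \emph{empty disc} is a continuous map $\phi:\overline D\to Y$, where $D\subset\C$ is an open round disc, whose restriction to $D$ is a local isometry into $Y\setminus\Sigma$. Its \emph{contact points} are the points of $\phi^{-1}(\Sigma)\subset\partial D$.

\begin{Theorem}[{\cite[Sect.~4]{MS91}, \cite[Def.~3 and Prop.~4]{BS07}}]\label{th:Delaunay}
The images of the convex hulls of the non-empty contact sets of empty discs are the closed cells of a decomposition of $Y$ into Euclidean polygons, with vertex set $\Sigma$.
\end{Theorem}

Cutting the polygons along diagonals gives a \emph{Delaunay triangulation}. It has the following properties.
\begin{itemize}
\item[(D1)] Each triangle is inscribed in an empty disc.
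\item[(D2)] If an empty disc has at least two contact points, then the chord between two consecutive ones is mapped onto an edge.
\end{itemize}
The cover $\hX\to X$ is unbranched outside $Z$, so the empty discs of $(\hX,\hZ)$ are the lifts of those of $(X,Z)$. Hence the preimage in $\hX$ of a Delaunay triangulation of $(X,Z)$ also satisfies (D1) and (D2).

\subsection{A sector of a Voronoi cell}
For the rest of this section, $Y$ is a translation surface with $1$-form $\omega$, and $\Tcal$ is a geodesic triangulation with vertex set $\Sigma$ that satisfies (D1) and (D2). For a directed edge $e$ we put $z(e)=\int_e\omega$. Empty discs are parametrized so that they are translations in the charts of $\omega$. For $x\in\C^*$, the open disc with diameter $[0,x]$ is
$$
D_x=\{y\in\C:\ \langle x,y\rangle>|y|^2\}.
$$
Given a quadrant $S$ and a set $I$ of directed edges, define the closed convex set
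\begin{equation}\label{eq:P}
P(S,I,z)=\{x\in S:\ \langle x,z(e)\rangle\leq|z(e)|^2\ \text{ for all }e\in I\}.
\end{equation}

The horizontal and vertical rays at a point $p\in\Sigma$ divide the cone at $p$ into closed sectors of angle $\pi/2$. Fix one of them. The form $\omega$ identifies it with a quadrant $S$, so each $x\in S\setminus\{0\}$ determines a ray issuing from $p$. We say that $x$ is \emph{free} if there is an empty disc $\phi:\overline D_x\to Y$ that maps $0$ to $p$ and $[0,x]$ along this ray.

Let $J$ be the set of directed edges that start at $p$ and make an angle less than $\pi/2$ with some ray of the sector. For $e\in J$ and $x\in S\setminus\{0\}$, the oriented angle at $p$ from the ray of $x$ to $e$ lies in $(-\pi,\pi)$. It is therefore equal to the oriented angle from $x$ to $z(e)$ in the plane.

The next lemma is the familiar description of a Voronoi cell by half-planes, restricted to one sector and dilated by a factor $2$.

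\begin{Lemma}\label{lm:cell}
A point $x\in S\setminus\{0\}$ is free if and only if it lies in $Q=P(S,J,z)$. Moreover $\Aa(Q)\leq 4\,\Aa(Y)$.
\end{Lemma}

\begin{proof}
Let $x$ be free, with empty disc $\phi$, and let $e\in J$. If $z(e)$ were in $D_x$, then by the remark on angles $\phi$ would map $[0,z(e)]$ onto $e$. It would thus map a point of $D_x$ into $\Sigma$, which is impossible. So $x\in Q$.

Suppose now that $x$ is not free. The discs $D_{tx}$ increase with $t>0$, and $tx$ is free for small $t$. The corresponding maps extend one another and are $1$-Lipschitz. So there is a largest $t$ for which $tx$ is free, and $t<1$. The map on $D_{tx}$ extends as a local isometry into $Y\setminus\Sigma$ across each boundary point that is not a contact point. It also extends to a small half-disc $\{|y|<\varepsilon,\ \langle x,y\rangle>0\}$. If $0$ were the only contact point, then by compactness we could increase $t$. Hence there are other contact points, and by (D2) some chord $[0,y]$ of $D_{tx}$ is mapped onto an edge $e$, with $z(e)=y$. We have $\langle tx,y\rangle=|y|^2>0$. Thus $e\in J$ and $\langle x,z(e)\rangle>|z(e)|^2$, so $x\notin Q$.

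For free $x$, let $c(x)\in Y$ be the point reached by following the ray of $x$ for a length $|x|/2$. It is the center of an empty disc of radius $|x|/2$, so this segment is a shortest path from $\Sigma$ to $c(x)$. If $x$ is interior to $Q$, it is the only shortest path. Indeed, $sx$ is free for some $s>1$, and a second path, continued to $c(sx)$, would be a shortest path from $\Sigma$ to $c(sx)$ with a corner at the regular point $c(x)$. Hence $c$ is injective on the interior of the convex set $Q$. It is locally a similarity of ratio $1/2$, so $\Aa(Q)/4\leq\Aa(Y)$.
\end{proof}

\subsection{The area estimate}
For a closed set $P\subset\C$, put
$$
P^\flat=\bigl\{x\in P:\ \Aa\bigl(\{y\in P:|y|\leq|x|\}\bigr)\leq 4\bigr\}.
$$
If $\Aa(P)\leq 4$, then $P^\flat=P$. Otherwise $P^\flat$ is $P$ cut off at the largest radius at which the enclosed area equals $4$. In both cases
\begin{equation}\label{eq:flat}
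\Aa(P^\flat)\leq 4 .
\end{equation}

\begin{Proposition}\label{prop:key}
Assume that $\Aa(Y)\leq 1$. Let $e$ be a directed edge of $\Tcal$ such that each of the two adjacent triangles has another side at least as long as $e$. Then there are a quadrant $S$ and a set $I$ of directed edges strictly shorter than $e$ such that
$$
z(e)\in P(S,I,z)^\flat .
$$
\end{Proposition}

\begin{proof}
Choose a sector at the initial point of $e$ that contains the direction of $e$, and let $S$, $J$, $Q$ be as above. Let $I$ consist of the edges of $J$ that are strictly shorter than $e$, and put $P=P(S,I,z)\supset Q$.

Develop the two adjacent triangles along $[0,z(e)]$. In each of them the angle opposite to $e$ is acute, since another angle is at least as large. By the inscribed angle theorem, the circumscribed disc of each triangle contains the half of $D_{z(e)}$ that lies on the side of that triangle. The two empty discs given by (D1) agree near the open segment $(0,z(e))$, so they combine to an empty disc defined on $\overline D_{z(e)}$. (Edges with this property are known as Gabriel edges, after \cite{GS69}.) Thus $z(e)$ is free, and $z(e)\in Q\subset P$ by Lemma~\ref{lm:cell}.

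Now let $y\in P$ with $|y|\leq|z(e)|$. For $e'\in J\setminus I$ we have $|y|\leq|z(e')|$, so $\langle y,z(e')\rangle\leq|z(e')|^2$ by the Cauchy--Schwarz inequality. Hence $y\in Q$. By Lemma~\ref{lm:cell}, the set of such $y$ has area at most $4$.
\end{proof}

\section{Finiteness of the volume of $\Pb\strate$}\label{sec:finite}

\subsection{A finite family of domains}
Let $o\in\Alp$. Formula \eqref{eq:P} makes sense for every $z\in V_o$. Call a sequence $\sigma=(e_i,S_i,I_i)_{1\leq i\leq N}$ \emph{admissible} if
\begin{itemize}
\item $e_1,\dots,e_N$ are directed edges that form a basis of $V_o^*$,
\item each $S_i$ is a quadrant,
\item each $I_i$ is a set of directed edges lying in $\mathrm{Span}(e_1,\dots,e_{i-1})\subset V_o^*$.
\end{itemize}
There are finitely many admissible sequences. For each of them, set
$$
B_{o,\sigma}=\{z\in V_o:\ z(e_i)\in P(S_i,I_i,z)^\flat\ \text{ for } i=1,\dots,N\}.
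$$

\begin{Lemma}\label{lm:Fubini}
In the coordinates $w_i=z(e_i)$, the set $B_{o,\sigma}$ has Lebesgue measure at most $4^N$.
\end{Lemma}

\begin{proof}
The set of pairs $(z,y)$ with $y\in P(S_i,I_i,z)$ and $|y|\leq|z(e_i)|$ is closed. So the area of its slice over $z$ is a Borel function of $z$, and $B_{o,\sigma}$ is a Borel set. By admissibility, $P(S_i,I_i,z)^\flat$ depends only on $w_1,\dots,w_{i-1}$. Integrate in the order $w_N,w_{N-1},\dots,w_1$. By \eqref{eq:flat}, each integration contributes a factor of at most $4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The forms $d\vol$ and $d\vol_1$ were constructed in Section~\ref{sec:vol}. It remains to show that $\istrate$ has finite volume.

Let $(X,q)\in\istrate$. Lift a Delaunay triangulation of $(X,Z)$ to $\hX$. Let $o$ be its type and $z\in U_o$ its period vector, so that $(X,q)=\Psi_o(z)$. List the directed edges in order of non-decreasing length. Keep an edge if, as an element of $V_o^*$, it is not in the span of the edges listed before it. The kept edges $e_1,\dots,e_N$ form a basis of $V_o^*$, and
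\begin{equation}\label{eq:greedy}
\text{every edge strictly shorter than $e_i$ lies in }\mathrm{Span}(e_1,\dots,e_{i-1}).
\end{equation}

If $e'$ and $e''$ are the other sides of a triangle adjacent to $e_i$, then $e_i=\pm e'\pm e''$ in $V_o^*$. By \eqref{eq:greedy}, they cannot both be strictly shorter than $e_i$. So Proposition~\ref{prop:key}, with $Y=\hX$, applies to each $e_i$. It gives a quadrant $S_i$ and a set $I_i$ of strictly shorter edges with $z(e_i)\in P(S_i,I_i,z)^\flat$. By \eqref{eq:greedy} again, the sequence $\sigma=(e_i,S_i,I_i)_i$ is admissible, and $z\in B_{o,\sigma}$.

Thus the finitely many sets $\Psi_o(U_o\cap B_{o,\sigma})$ cover $\istrate$. By Section~\ref{sec:types} and Proposition~\ref{prop:form}, the form $\Psi_o^*d\vol$ is a constant $c_{o,\sigma}$ times Lebesgue measure in the coordinates $w_1,\dots,w_N$. Lemma~\ref{lm:Fubini} now gives
\[
\vol_1(\Pb\strate)=\vol(\istrate)\leq 4^N\sum_{o,\sigma}c_{o,\sigma}<\infty .\qedhere
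\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. \textbf{6} (2019), 196--233.

\bibitem{BS07} A.~I.~Bobenko and B.~A.~Springborn, \emph{A discrete Laplace--Beltrami operator for simplicial surfaces}, Discrete Comput. Geom. \textbf{38} (2007), 740--756.

\bibitem{CMZ24} M.~Costantini, M.~M\"oller and J.~Zachhuber, \emph{The area is a good enough metric}, Ann. Inst. Fourier \textbf{74} (2024), 1017--1059.

\bibitem{Do23} B.~Dozier, \emph{Measure bound for translation surfaces with short saddle connections}, Geom. Funct. Anal. \textbf{33} (2023); arXiv:2002.10026.

\bibitem{GS69} K.~R.~Gabriel and R.~R.~Sokal, \emph{A new statistical approach to geographic variation analysis}, Systematic Zoology \textbf{18} (1969), 259--278.

\bibitem{Ma82} H.~Masur, \emph{Interval exchange transformations and measured foliations}, Ann. of Math. (2) \textbf{115} (1982), 169--200.

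\bibitem{MS91} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. (2) \textbf{134} (1991), 455--543.

\bibitem{Ng10} D.-M.~Nguyen, \emph{Energy functions on moduli spaces of flat surfaces with erasing forest}, arXiv:1002.3281.

\bibitem{Ng22} D.-M.~Nguyen, \emph{Volume forms on moduli spaces of $d$-differentials}, Geom. Topol. \textbf{26} (2022), 3173--3220.

\bibitem{Th98} W.~P.~Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. \textbf{1} (1998), 511--549.

\bibitem{Ve82} W.~A.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. (2) \textbf{115} (1982), 201--242.

\bibitem{Ve93} W.~A.~Veech, \emph{Flat surfaces}, Amer. J. Math. \textbf{115} (1993), 589--689.

\end{thebibliography}

\end{document}
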